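\documentclass{amsart}
\usepackage{amssymb,mathtools,fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathrm d}
\newcommand{\M}{\mathrm m}
\newcommand{\p}{\partial}
\newcommand{\J}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fX}{\mathfrak X}
\newcommand{\bb}{\mathsf b}
\newcommand{\cc}{\mathsf c}
\newcommand{\ee}{\mathsf e}
\newcommand{\pp}{\mathsf p}
\newcommand{\bphi}{\bar\phi}
\DeclareMathOperator{\Exp}{Exp}
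\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Global stability of totally geodesic wave maps into targets of variable curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma$ be a geodesic in a Riemannian manifold of bounded geometry and let $\ell$ be a spacelike linear function on $\R^{1+d}$, $d\ge3$. We show that the infinite energy wave map $\gamma\circ\ell$ is globally nonlinearly stable under small compactly supported perturbations whenever the index form of $\gamma$ is coercive. This covers every geodesic of every closed negatively curved manifold. The curvature along $\gamma$ need not have any symmetry or any limit at infinity, and the Jacobi operator may have any spectral type. Stability persists when an arbitrarily large free wave with compactly supported data is added to $\ell$. Conversely, conjugate points cause nonlinear instability, and for timelike $\ell$ a simple closed geodesic gives an unstable wave map for a generic metric.
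\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We study wave maps from Minkowski space $(\R^{1+d},\M)$, $\M=\diag(-1,1,\dots,1)$, into a complete Riemannian manifold $(M^n,g)$, $n\ge2$, that start near a totally geodesic map of rank one:
\begin{equation}\label{eq:factor}
\R^{1+d}\xrightarrow{\ \ell\ }\R\xrightarrow{\ \gamma\ }M .
\end{equation}
Here $\gamma$ is a unit speed geodesic and $\ell$ is a linear function with $\sigma:=\M(\D\ell,\D\ell)=\pm1$. We speak of the spacelike case \textbf{SL} if $\sigma=1$ and of the timelike case \textbf{TL} if $\sigma=-1$. Such maps have infinite energy. Abbrescia and Chen \cite{AC} proved their stability, under a sign condition, when $M$ is a spaceform. Our purpose is to remove the spaceform hypothesis. Throughout, we assume only that
\begin{equation}\label{eq:BG}
\text{the curvature tensor and each of its covariant derivatives are bounded within a fixed distance of }\gamma(\R).
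\end{equation}
This is automatic if $M$ is compact.

In the spacelike case stability is governed by one number. Let $K(\theta)$ be the symmetric endomorphism of $\dot\gamma(\theta)^\perp$ such that, for a unit vector $v$, the plane spanned by $\dot\gamma$ and $v$ has sectional curvature $-Kv\cdot v$. In a parallel orthonormal frame, define
\[
\J:=-\frac{\D^2}{\D\theta^2}+K(\theta)\quad\text{on }L^2(\R;\R^{n-1}),\qquad \lambda_0:=\inf\spec\J .
\]
The quadratic form of the Jacobi operator $\J$ is the index form of $\gamma$. Thus $\lambda_0<0$ exactly when $\gamma$ has a pair of conjugate points, and $\lambda_0\ge c$ if the sectional curvatures along $\gamma$ are at most $-c$.

\begin{thm}[Rough version, \textbf{SL}]\label{thm:roughSL}
Let $d\ge3$ and let $\ell$ be spacelike.
\begin{enumerate}
\item If $\lambda_0>0$, then small, smooth, compactly supported perturbations of the data of $\gamma\circ\ell$ lead to global smooth wave maps that converge to $\gamma\circ\ell$ in $C^1$. The same holds for $\gamma\circ(\ell+\varphi)$, where $\varphi$ is any solution of $\Box\varphi=0$ with smooth compactly supported data, however large.
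\item If $\lambda_0<0$, then $\gamma\circ\ell$ is nonlinearly unstable.
\end{enumerate}
\end{thm}

A totally geodesic map from flat space into a negatively curved manifold has rank at most one. So part (1) applies to \emph{every} nonconstant static totally geodesic map into a closed negatively curved manifold. In the timelike case there is no comparable theorem.

\begin{thm}[Rough version, \textbf{TL}]\label{thm:roughTL}
Let $\ell$ be timelike and let $\gamma$ be a simple closed curve. Among the metrics for which $\gamma$ is a unit speed geodesic, an open and dense set makes $\gamma\circ\ell$ nonlinearly unstable.
\end{thm}

For example, the stability of uniform rotation along a great circle is destroyed by arbitrarily small changes of the round metric. The precise statements are Theorems \ref{thm:main} and \ref{thm:unstable} and Proposition \ref{prop:generic}. For the instability results we pose data in a frame in which $\ell=x^1$ or $\ell=t$.

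The rest of this introduction reviews earlier work and explains the argument. Section \ref{sec:geometry} describes the target near $\gamma$. Section \ref{sec:equations} introduces our foliation and the equations for the perturbation, and Section \ref{sec:tools} contains the linear estimates. We prove stability in Section \ref{sec:SL} and instability in Section \ref{sec:unstable}.

\subsection{Background and earlier work}
In coordinates on $M$, and with $\Box=-\p_t^2+\Delta_x$, a wave map is a solution of
\begin{equation}\label{eq:WM}
\Box\phi^i+\Gamma^i_{jk}(\phi)\,\M(\D\phi^j,\D\phi^k)=0 .
\end{equation}
A geodesic composed with a free wave solves \eqref{eq:WM}. Sideris \cite{Si} and Grigoryan \cite{Gri} studied the stability of such solutions for general targets when the free wave has finite energy. Their backgrounds decay, and so do the coefficients of the linearized equation.

For \eqref{eq:factor} the coefficients do not decay. Abbrescia and Chen \cite{AC} treated spaceforms for $d\ge3$, and noted that it suffices for $g$ to agree with a spaceform to fourth order along $\gamma$. Duan and Ma \cite{DM} and Dong and Wyatt \cite{DW} treated spaceforms for $d=2$. The most general targets considered so far, to our knowledge, are those of Duan, Ma and Zhang \cite{DMZ}. They assume that the curvature and all its covariant derivatives are parallel along $\gamma$, and they remark that suitable decay of the derivatives along $\gamma$ is also admissible. They concentrate on $d=2$, where they impose a nonresonance condition, and they allow data without compact support.

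In all these works the perturbation solves a wave--Klein-Gordon system with finitely many masses, which are constant or nearly so. None applies to a closed geodesic on a negatively curved surface unless the curvature is constant along it. One obstruction is identified in \cite[Remark 1.2]{AC}: a Lorentz boost falling on the curvature produces a factor of $t$.

\begin{rmk}[Signs]
For a spaceform of curvature $\kappa$ we have $K=-\kappa$, so the linearized equation \eqref{eq:lin} has positive mass when $\sigma\kappa<0$. The stable pairs are therefore spacelike with negative curvature and timelike with positive curvature, as in \cite{DMZ}. They are interchanged in \cite[Theorem 1.1]{AC}. This does not affect the analysis of the wave--Klein-Gordon systems in that paper.
\end{rmk}

\subsection{Explanation of the proof}
Let $\ell$ be spacelike and put $y=\ell$. Write $u$ and $v$ for the tangential and normal parts of the perturbation. Up to cubic terms, and with coefficients depending on $y$, the system has the form
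\[
\Box u=v^2+v\,\p_yv,\qquad \Box v-K(y)v=uv+v^2+v\,\p_yu+v\,\p_yv .
\]
Every symmetric $K$ that is bounded with all its derivatives occurs, as the metric $(1+Kv\cdot v)\D\theta^2+|\D v|^2$ shows. Each eigenvalue of $\J$ gives a Klein-Gordon field in only $d-1$ space dimensions. For $d=3$ such a field decays like $t^{-1}$, so quadratic interactions are not integrable in time. The eigenvalues may be resonant, and may even be dense in an interval. We therefore use neither normal forms nor dispersion in $y$. There are four ingredients.

\begin{enumerate}
\item We foliate spacetime by cylinders $\HH^{d-1}\times\R_y$, and commute only with the boosts that fix $y$ and with powers of $\J$.
\item Over each point of $\HH^{d-1}$ the solution is approximately a damped wave map in $1+1$ dimensions. Its energy law gives sharp decay of $v$ in $H^1_y$. Combined with its momentum law, it gives sharp decay of $\p_yu$ in $L^1_y$, hence of $u$ in $L^\infty$.
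\item The energy does not control the undifferentiated factor $u$, which is absent for spaceforms. However, \eqref{eq:WM} is translation invariant for every target. The resulting conservation law puts $\Box u$ in divergence form, and we use it to estimate $u$ at top order with no loss.
\item A Gagliardo--Nirenberg inequality in mixed norms shows that the growth of all higher energies is governed by exactly the quantities controlled in (2).
\end{enumerate}
The large wave $\varphi$ is handled by the observation that the energy flux of $v$ along a null line over a point of $\HH^{d-1}$ contains the index form of $\gamma$.

Several of these steps have precedents. Integration along rays transverse to hyperboloids goes back to Klainerman \cite{Kl}; see also \cite{DFX}. Kawahara and Sunagawa \cite{KS} used a conserved quantity of the resulting ordinary differential equations for two resonant Klein-Gordon fields in the plane. Cuccagna \cite{Cu} used transverse dispersion for the planar $\phi^4$ kink, whose linearized operator is explicit. Divergence structure is exploited in \cite{Ka,DM,DW}. The characteristic conservation laws of one dimensional wave maps are classical \cite{Po}, and our flux estimate is a variant of Alinhac's ghost weight estimate \cite{Al}.

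\begin{rmk}[Scope]
When $\lambda_0=0$ and $d=3$, the conclusion of Theorem \ref{thm:roughSL}(1) holds for some targets and fails for others; see Remark \ref{rmk:border}. We do not treat stability for $d=2$, for null $\ell$, or for data without compact support. We have not tried to minimize the number of derivatives.
\end{rmk}

\section{Geodesic normal coordinates}\label{sec:geometry}

Let $\dot\gamma,E_2,\dots,E_n$ be a parallel orthonormal frame along $\gamma$. As in \cite{Si,AC}, we use the map
\[
\Exp(\theta,v):=\exp_{\gamma(\theta)}\Big(\sum_{a=2}^n v^aE_a(\theta)\Big).
\]
We write $g$ also for the pulled back metric, and the index $1$ refers to $\theta$. In the next lemma, $O(|v|^k)$ denotes a homogeneous polynomial of degree $k$ in $v$ whose coefficients are functions of $(\theta,v)$ that are bounded with all their derivatives.

\begin{lem}\label{lem:fermi}
There is $r_0\in(0,1]$ such that $\Exp$ is a local diffeomorphism on $\R\times\{|v|\le r_0\}$. On this set $g_{ij}$ and $g^{ij}$ are bounded with all their derivatives, and
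\begin{gather}
g_{ij}=\delta_{ij}+O(|v|^2),\qquad g_{11}=1+K(\theta)v\cdot v+O(|v|^3),\label{eq:metric}\\
\Gamma^i_{jk}=O(|v|),\qquad \Gamma^1_{11}=O(|v|^2),\qquad \Gamma^a_{11}=-(K(\theta)v)^a+O(|v|^2)\quad(a\ge2).\label{eq:Gamma}
\end{gather}
\end{lem}

\begin{proof}
The uniform bounds are a standard consequence of \eqref{eq:BG}; compare \cite{Gra,Sc}. Transport the frame in parallel along the geodesics $s\mapsto\Exp(\theta,sv)$, $0\le s\le1$. The variation fields in $\theta$ and $v^a$ are Jacobi fields whose initial data are constant in the frame. The connection coefficients of the frame in these directions vanish at $s=0$, and their $s$-derivatives are contractions of the curvature with $v$ and the Jacobi fields. Differentiating these ordinary differential equations in $(\theta,v)$ and applying Gr\"onwall's inequality inductively bounds all derivatives of $g_{ij}$.

On $v=0$ we have $g_{ij}=\delta_{ij}$ and $\p_kg_{ij}=0$ by \cite[Lemma 2.5]{AC}. Taylor's formula gives the first expansion, and hence nondegeneracy for small $r_0$. The Jacobi field $Y(s)=\p_\theta\Exp(\theta,sv)$ has $Y(0)=\dot\gamma$ and $Y'(0)=0$, so $(|Y|^2)''(0)=2Kv\cdot v$. This gives the second expansion. Inserting both in the formula for the Christoffel symbols gives \eqref{eq:Gamma}.
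\end{proof}

A wave map into this tube, composed with $\Exp$, is a wave map into $M$. Self-intersections of $\gamma$ therefore play no role.

\section{The perturbed system and its divergence structure}\label{sec:equations}

Let $\Box\varphi=0$. We look for wave maps of the form
\begin{equation}\label{eq:ansatz}
\phi=(\ell+\varphi+u,\ v),\qquad U=(u,v)\in\R\times\R^{n-1}.
\end{equation}
When $\varphi=0$, \eqref{eq:Gamma} shows that the linearization of \eqref{eq:WM} at $U=0$ is
\begin{equation}\label{eq:lin}
\Box u=0,\qquad \Box v=\sigma K(\ell)v .
\end{equation}
From here until the end of Section \ref{sec:SL} we assume that $d\ge3$, $\sigma=1$ and $\lambda_0>0$.

We prescribe the data of $U$ and $\varphi$ at $t=2$, with support in $\{|x|\le1\}$. This loses no generality. Indeed, \eqref{eq:WM} and our hypotheses are preserved by translating and dilating $\R^{1+d}$, if we also shift the parameter of $\gamma$ and multiply $g$ by a constant. For $t\ge2$ both $U$ and $\varphi$ are then supported in
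\[
\cC:=\{t\ge2,\ |x|\le t-1\}.
\]
Implicit constants may depend on $d,n,\ell,\varphi$, on a positive lower bound for $\lambda_0$, and on the bounds in \eqref{eq:BG}.

\subsection{The foliation}
The hyperplane $\ker\ell$ is a copy of $\R^{1+(d-1)}$. Let $\HH$ be its future unit hyperboloid, with gradient $\nabla$, divergence $\dv$ and Laplacian $\Delta$. Each point of $\cC$ can be written uniquely as $\tau\omega+y(\D\ell)^\sharp$ with $\omega\in\HH$, where
\[
y=\ell,\qquad \tau=\sqrt{t^2-|x|^2+\ell^2}.
\]
On $\cC$ we have
\begin{equation}\label{eq:cone}
|y|\le\tau,\qquad \sqrt t\le\tau\lesssim t .
\end{equation}
With $\beta:=(d-1)/2\ge1$, the metric and the wave operator are
\[
\M=-\D\tau^2+\tau^2g_\HH+\D y^2,\qquad
\Box=-\p_\tau^2-\frac{2\beta}\tau\p_\tau+\frac1{\tau^2}\Delta+\p_y^2 .
\]
Let $\Sigma_\tau\cong\HH\times\R$ be the level sets of $\tau$. Fix $\tau_0\ge1$ larger than the maximum of $\tau$ on $\cC\cap\{t=2\}$. On $\{\tau\ge\tau_0\}$ we extend $U$ and $\varphi$ by zero outside $\cC$.

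Let $L_1,\dots,L_{d-1}$ be the boosts of $\ker\ell$, which are Killing fields of $\HH$. The letter $Z$ stands for any of $L_1,\dots,L_{d-1},\p_y$, and $Z^I$ and $L^I$ denote products of length $|I|$. These fields act on tensors by Lie differentiation. They commute with $\p_\tau,\p_y,\nabla,\dv,\Delta$ and with contractions. We write $\|Z^{\le k}f\|=\sum_{|I|\le k}\|Z^If\|$, and similarly for $L$. Set
\[
\p f:=(f_\tau,\ f_y,\ \tau^{-1}\nabla f),\qquad \psi:=(v,\p U),\qquad \bb:=(\varphi,\p\varphi),\qquad
\chi:=\langle\tau-y\rangle^{-1}+\langle\tau+y\rangle^{-1},
\]
where $\langle s\rangle=\sqrt{1+s^2}$.

\begin{lem}\label{lem:free}
For every $I$ we have $|Z^I\bb|\lesssim\tau^{-\beta}$. If $d=3$, then $|Z^I\bb|\lesssim\tau^{-1}\chi$.
\end{lem}

\begin{proof}
The scaling field is $S=\tau\p_\tau+y\p_y$. The functions $Z^I\varphi$ and $SZ^I\varphi$ are free waves with smooth data in the unit ball, so they are $O(t^{-\beta})$. Since $\p_\tau=\tau^{-1}(S-y\p_y)$, and $\nabla$ is controlled by the boosts (Lemma \ref{lem:sob} below), we get $|Z^I\bb|\lesssim t^{-\beta}\lesssim\tau^{-\beta}$. For $d=3$, Huygens' principle gives $t-|x|\le3$ on the support. There $\tau^2-y^2\le6t$, and so $\tau(1+\tau-|y|)\lesssim t$.
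\end{proof}

\subsection{Structure of the nonlinearity}
A \emph{coefficient} is a smooth, possibly tensor valued, function $\cc(\tau,\omega,y;U)$ on $\{\tau\ge\tau_0,\ |U|\le r_0\}$ such that every $Z^I\p_U^J\cc$ is bounded. Here $Z$ acts with $U$ frozen. Examples are the components of $U$, nonpositive powers of $\tau$, the components of $\tau^\beta\bb$, and $G(y+\varphi+u,v)$ whenever $G$ is bounded with all its derivatives. An expression such as $\cc\,U\psi$ denotes a finite sum of contractions of coefficients with components of $U$ and $\psi$.

It is convenient to work with the auxiliary map $\bphi:=(y+u,v)$, from which the large wave has been deleted. Its tension field is
\begin{equation}\label{eq:defR}
\cR^i:=\Box U^i+\Gamma^i_{11}(\bphi)+2\Gamma^i_{1j}(\bphi)U^j_y+\Gamma^i_{jk}(\bphi)\,\M(\D U^j,\D U^k).
\end{equation}
If $\varphi=0$, then $\cR=0$. Below, $g$ is evaluated at $\bphi$, and $\mathbf K:=\diag(0,K(y))$.

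\begin{prop}\label{prop:structure}
If \eqref{eq:ansatz} is a wave map with $|U|\le r_0$, then
\begin{equation}\label{eq:R}
\cR=\bb\,(\cc\,v+\cc\,v\psi+\cc\,v\psi\psi),\qquad
g(\cR,\bphi_y)=\bb\,(\cc\,\psi\psi+\cc\,\psi\psi\psi).
\end{equation}
The perturbation satisfies
\begin{equation}\label{eq:N}
\Box U-\mathbf KU=\cN,\qquad \cN=Bv+\cc\,U\psi+\cc\,U\psi\psi,\qquad \cN^1=\cc\,\psi\psi,
\end{equation}
where the matrix $B=\cc\,\bb$ does not depend on $U$. Moreover,
\begin{equation}\label{eq:div}
\Box u=-\dv_\M Q+g(\cR,\bphi_y),\qquad Q=Q_0\p_\tau+Q_1\p_y+\tau^{-1}Q_2,
\end{equation}
where $Q_2$ is tangent to $\HH$ and each $Q_j$ has the form $\cc\,\psi\psi$.
\end{prop}

\begin{proof}
Subtract \eqref{eq:WM} from \eqref{eq:defR} and use $\Box\varphi=0$:
\[
\cR^i=\big[\Gamma^i_{jk}(\bphi)-\Gamma^i_{jk}(\phi)\big]\M(\D\bphi^j,\D\bphi^k)
-2\Gamma^i_{1k}(\phi)\,\M(\D\varphi,\D\bphi^k)-\Gamma^i_{11}(\phi)\,\M(\D\varphi,\D\varphi).
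\]
By \eqref{eq:Gamma} the bracket is $\cc\,\varphi v$. Since $\D\bphi^j=\delta^j_1\D y+\D U^j$, the first formula in \eqref{eq:R} follows. The terms containing no factor $\p U$ involve only $\Gamma^i_{11}$, and $\Gamma^1_{11}=O(|v|^2)$. Hence $\cR^1=\bb\,\cc\,\psi\psi$. The second formula now follows from
\[
g(\cR,\bphi_y)=\cR^1+(g_{i1}-\delta_{i1}+g_{ij}U^j_y)\cR^i .
\]
To get \eqref{eq:N}, solve \eqref{eq:defR} for $\Box U$, and use \eqref{eq:Gamma} and $K(y+u)=K(y)+\cc\,u$. The term $Bv$ is obtained by setting $U=0$ in the coefficient of the term $\bb\,\cc\,v$ of $\cR$.

The stress-energy tensor $T_{\mu\nu}=g(\p_\mu\bphi,\p_\nu\bphi)-\frac12\M_{\mu\nu}g(\p^\alpha\bphi,\p_\alpha\bphi)$ satisfies $\p^\mu T_{\mu\nu}=g(\cR,\p_\nu\bphi)$ in Cartesian coordinates. If $g_{ij}$ were equal to $\delta_{ij}$, we would have
\[
T(\cdot,\p_y)=\tfrac12\D y+\D u+U_y\cdot\D U-\tfrac12\sum_j\M(\D U^j,\D U^j)\,\D y .
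\]
The contribution of $g_{ij}-\delta_{ij}=\cc\,vv$ has the form $\cc\,\psi\psi$. So $T(\cdot,\p_y)=\frac12\D y+\D u+Q^\flat$ with $Q$ as stated. Taking the divergence gives \eqref{eq:div}.
\end{proof}

We now rescale, setting
\[
W=(w,V):=\tau^\beta U,\qquad \Psi:=\tau^\beta\psi=\big(V,\ W_\tau-\beta\tau^{-1}W,\ W_y,\ \tau^{-1}\nabla W\big),\qquad
\Lambda:=-\Delta-\beta(\beta-1).
\]
The spectrum of $-\Delta$ on $\HH$ begins at $(\beta-\frac12)^2$. Therefore
\begin{equation}\label{eq:Lambda}
\Lambda\ge\tfrac14,\qquad \|\Lambda^{1/2}f\|_{L^2(\HH)}\approx\|f\|_{L^2(\HH)}+\|\nabla f\|_{L^2(\HH)}.
\end{equation}
With $F:=-\tau^\beta\cN$, Proposition \ref{prop:structure} becomes
\begin{gather}
W_{\tau\tau}-W_{yy}+\mathbf KW+\tau^{-2}\Lambda W=F,\label{eq:W}\\
F^1=\p_\tau a_0+\p_ya_1+\tau^{-1}(\dv a_2+a_3).\label{eq:Fdiv}
\end{gather}
Here $a_j=\tau^\beta Q_j$ for $j\le2$, and $a_3=\beta a_0-\tau^{\beta+1}g(\cR,\bphi_y)$. Write $a=(a_0,\dots,a_3)$. Since $\tau\bb$ is a coefficient,
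\begin{equation}\label{eq:schematic}
F=-BV+\tau^{-\beta}\cc\,W\Psi+\tau^{-2\beta}\cc\,W\Psi\Psi,\qquad
(F^1,a)=\tau^{-\beta}\cc\,\Psi\Psi+\tau^{-2\beta}\cc\,\Psi\Psi\Psi .
\end{equation}

\section{Analytical tools}\label{sec:tools}

For functions and tensors on $\Sigma_\tau$ we use the mixed norms
\[
\|f\|_{p,q}:=\big\|\,\|f(\omega,\cdot)\|_{L^q(\R_y)}\big\|_{L^p(\HH)} .
\]
The order of the two integrations matters. In this section all functions are smooth and have compact support when $\tau$ is restricted to a bounded interval.

\subsection{Sobolev and interpolation inequalities}
Choose inertial coordinates on $\ker\ell$ and write $\omega=(\omega^0,\omega')$, so that $\omega^0=\langle\omega'\rangle$. Put $s_0:=\lfloor(d+1)/2\rfloor$. The following is the usual Sobolev inequality on hyperboloids; compare \cite{Wo}.

\begin{lem}\label{lem:sob}
For scalar $f$ and $q\in\{2,\infty\}$,
\[
|\nabla f|\lesssim|L^{\le1}f|,\qquad |\Delta f|\lesssim|L^{\le2}f|,\qquad
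\big\|(\omega^0)^{(d-2)/2}f\big\|_{\infty,q}\lesssim\|L^{\le s_0}f\|_{2,q}.
\]
\end{lem}

\begin{proof}
In the coordinates $\omega'\in\R^{d-1}$ we have $L_i=\omega^0\p_i$, and the volume form is $\D\omega'/\omega^0$. Moreover $|\nabla f|^2=h^{ij}L_ifL_jf$ and $\Delta f=L_i(h^{ij}L_jf)$, where $h^{ij}=(\delta^{ij}+\omega^i\omega^j)/(\omega^0)^2$. Both $h^{ij}$ and $L_kh^{ij}$ are bounded, which gives the first two claims.

Fix a point and let $r$ be the value of $\omega^0$ there. On the Euclidean ball of radius $r/2$ about this point we have $\omega^0\approx r$ and $r^{|J|}|\p_{\omega'}^Jf|\lesssim|L^{\le|J|}f|$. The rescaled Euclidean Sobolev inequality gives $r^{d-2}|f(\omega,y)|^2\lesssim\|L^{\le s_0}f(\cdot,y)\|_{L^2(\HH)}^2$. Now integrate, or take the supremum, in $y$.
\end{proof}

\begin{lem}\label{lem:GN}
Let $q\in\{2,\infty\}$, $j\ge1$ and $|I|=i\le j$. For any function or tensor $f$,
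\[
\|Z^If\|_{2j/i,\,q}\lesssim\|f\|_{\infty,q}^{1-i/j}\,\|Z^{\le j}f\|_{2,q}^{i/j}.
\]
\end{lem}

\begin{proof}
We use a pointwise interpolation inequality of the type in \cite{MS}. Fix $Z$ and let $\Phi_s$ be its flow. It acts on $\HH$ by isometries and on $\R_y$ by translations. Hence $\|\Phi_s^*f\|_{L^q_y}=\|f\|_{L^q_y}\circ\Phi_s$ as functions on $\HH$. Let $G_k(\omega)=\|Z^kf(\omega,\cdot)\|_{L^q_y}$, and let
\[
G^*:=\sup_{r>0}\frac1r\int_0^rG\circ\Phi_s\,\D s .
\]
By Wiener's maximal ergodic theorem, $G\mapsto G^*$ is bounded on $L^p(\HH)$ for $1<p\le\infty$.

Take $L^q_y$ norms in Taylor's formula
\[
hZf=\Phi_h^*f-f-\int_0^h(h-s)\,\Phi_s^*Z^2f\,\D s
\]
and average over $h\in(0,r)$. This gives $G_1\lesssim r^{-1}G_0^*+rG_2^*$ for all $r>0$, so $G_1^2\lesssim G_0^*G_2^*$. Apply this to the derivatives of $f$ of order $i-1$. By H\"older's inequality, the numbers $m_i=\max_{|I|=i}\|Z^If\|_{2j/i,q}$ satisfy $m_i^2\lesssim m_{i-1}m_{i+1}$ for $0<i<j$. It follows that $m_i\lesssim m_0^{1-i/j}m_j^{i/j}$.
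\end{proof}

\subsection{Energy and flux}

\begin{lem}\label{lem:energy}
If $W=(w,V)$ solves \eqref{eq:W} with any source $F$, then for each $k\ge0$,
\begin{multline*}
\big\|Z^{\le k}(V,\p W,\tau^{-1}W)(\tau)\big\|_{2,2}+\Big(\int_{\tau_0}^\tau\|\chi L^{\le k}V\|_{2,2}^2\,\D s\Big)^{1/2}\\
\lesssim\big\|Z^{\le k}(W,\p W)(\tau_0)\big\|_{2,2}+\int_{\tau_0}^\tau\|Z^{\le k}F\|_{2,2}\,\D s .
\end{multline*}
\end{lem}

\begin{proof}
Call the right hand side $D$, and write $F=(F^1,\vec F)$. We have $V_{\tau\tau}+\J V+\tau^{-2}\Lambda V=\vec F$, with $\J$ acting in $y$. Since $\Lambda\ge0$,
\[
\frac{\D}{\D\tau}\Big(\|V_\tau\|_{2,2}^2+\|\J^{1/2}V\|_{2,2}^2+\tau^{-2}\|\Lambda^{1/2}V\|_{2,2}^2\Big)\le2\|\vec F\|_{2,2}\|V_\tau\|_{2,2}.
\]
The operators $\J^{j/2}L^I$ commute with the equation, so the same inequality holds for $\J^{j/2}L^IV$ with $j+|I|\le k$. Because $\lambda_0>0$ and $K$ is bounded with all its derivatives, elliptic regularity gives $\|\J^{j/2}f\|_{L^2(\R)}\approx\|f\|_{H^j(\R)}$ for all integers $j\ge0$. With \eqref{eq:Lambda}, this bounds the contribution of $V$ to the first term. For $w$, replace $\J$ by $-\p_y^2$ and commute with $Z^I$.

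For the second term it suffices to treat $V$ itself, since the $L_i$ commute with the equation. Define functions of $(\tau,y)$ by
\[
\ee=\frac12\int_\HH|V_\tau|^2+|V_y|^2+KV\cdot V+\tau^{-2}V\cdot\Lambda V,\qquad \pp=\int_\HH V_\tau\cdot V_y .
\]
Then $\ee_\tau-\pp_y\le\int_\HH\vec F\cdot V_\tau$. Fix $c\in\R$ and integrate over $\{\tau_0\le s\le\tau,\ y\ge s-c\}$. By the bound already proved,
\[
\int_{\tau_0}^\tau(\ee+\pp)(s,s-c)\,\D s\le CD^2 .
\]
Set $f(\omega,y)=V(y+c,\omega,y)$ for $y\in[y_0,y_1]:=[\tau_0-c,\tau-c]$. Since $\Lambda\ge0$, the last inequality implies
\[
\int_\HH\int_{y_0}^{y_1}|f_y|^2+K(y)f\cdot f\,\D y\le 2CD^2 .
\]
Extend $f$ linearly to zero over unit intervals on both sides of $[y_0,y_1]$. The definition of $\lambda_0$ gives
\[
\lambda_0\int_{y_0}^{y_1}|f|^2\,\D y\le\int_{y_0}^{y_1}|f_y|^2+Kf\cdot f\,\D y+C|f(\omega,y_0)|^2+C|f(\omega,y_1)|^2 .
\]
After integration over $\HH$, the endpoint terms are controlled by $\|V(\tau_0)\|_{2,\infty}^2+\|V(\tau)\|_{2,\infty}^2\lesssim D^2$. Hence
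\[
\int_{\tau_0}^\tau\int_\HH|V(s,\omega,s-c)|^2\,\D s\lesssim D^2
\]
uniformly in $c$. Integrate against $\langle c\rangle^{-2}\D c$, and repeat the argument with $y$ replaced by $-y$.
\end{proof}

\subsection{The undifferentiated wave component}
The next estimate loses neither derivatives nor logarithms of $\tau$. Both features are needed when $d=3$.

\begin{lem}\label{lem:low}
Suppose that $w_{\tau\tau}-w_{yy}+\tau^{-2}\Lambda w=F^1$, where $F^1$ has the form \eqref{eq:Fdiv}. Then
\[
\|w(\tau)\|_{2,\infty}+\tau^{-1/4}\|w(\tau)\|_{2,2}\lesssim\|w_y(\tau)\|_{2,2}+D,
\qquad D:=\|(w,\p w)(\tau_0)\|_{2,1}+\int_{\tau_0}^\tau\|(F^1,a)\|_{2,1}\,\D s .
\]
\end{lem}

\begin{proof}
Take the Fourier transform in $y$, with dual variable $\eta$. The frequencies $|\eta|>1$ are controlled by $\|w_y\|_{2,2}$. We will prove that
\begin{equation}\label{eq:lowgoal}
\|\hat w(\tau,\cdot,\eta)\|_{L^2(\HH)}\lesssim(|\eta|+\tau^{-1})^{-3/4}D\qquad\text{for }|\eta|\le1 .
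\end{equation}
This implies the lemma, because the weight has norm $O(1)$ in $L^1(-1,1)$ and $O(\tau^{1/4})$ in $L^2(-1,1)$.

By the spectral theorem we may represent $\Lambda$ as multiplication by $\nu^2$, with $\nu\ge\frac12$, on some $L^2$ space. A hat will now include this transformation. Then $z=\hat w$ solves
\[
z''+\Omega^2z=\hat F^1,\qquad \Omega(\tau)^2=\eta^2+\nu^2\tau^{-2}.
\]
Introduce the norms $|(z,\zeta)|_\tau:=\Omega(\tau)^{3/4}|z|+\Omega(\tau)^{-1/4}|\zeta|$.

\emph{The homogeneous equation.} We claim that if $z''+\Omega^2z=0$, then
\begin{equation}\label{eq:hom}
|(z,z')(\tau)|_\tau\lesssim|(z,z')(s)|_s\qquad\text{for }s\le\tau,
\end{equation}
uniformly in $\eta$ and $\nu$. It suffices to check this separately before and after the time $\nu/|\eta|$. After that time $\Omega\approx|\eta|$, and $|z'|^2+\Omega^2|z|^2$ is nonincreasing, which gives \eqref{eq:hom}.

Before that time $\Omega\approx\nu/\tau$. Put $f=\tau^{-1/2}z$ and $\Theta=\tau\Omega$, and let a dot denote $\tau\p_\tau$. Then $\ddot f+(\Theta^2-\frac14)f=0$, and $\Theta\ge\frac12$ is nondecreasing. So $\mathcal I:=|f|^2+\Theta^{-2}|\dot f|^2$ satisfies
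\[
\dot{\mathcal I}\le\frac{|f||\dot f|}{2\Theta^2}\le\frac{\mathcal I}{4\Theta}\le\frac{\mathcal I}2 .
\]
Thus $\tau^{-1/2}\mathcal I$ is nonincreasing. Since $z'=\tau^{-1/2}(\dot f+\frac12f)$, we have $|(z,z')|_\tau\approx\nu^{3/4}(\tau^{-1/2}\mathcal I)^{1/2}$. This proves \eqref{eq:hom}.

\emph{The source.} We use the divergence form only once $\tau$ exceeds $\nu$. Let $\vartheta=\min\{1,(\tau-\tau_0-\nu)_+\}$ and $\zeta=z'-\vartheta\hat a_0$. Then
\[
z'=\zeta+\vartheta\hat a_0,\qquad
\zeta'=-\Omega^2z+(1-\vartheta)\hat F^1-\vartheta'\hat a_0+\vartheta(\hat F^1-\hat a_0').
\]
We have $\Omega\lesssim1$ where $\vartheta>0$, and $\Omega\gtrsim1$ where $\vartheta<1$. By \eqref{eq:Fdiv},
\[
|\hat F^1-\hat a_0'|\lesssim\Omega\big(|\hat a_1|+\nu^{-1}|\widehat{\dv a_2}|+|\hat a_3|\big).
\]
Duhamel's formula and \eqref{eq:hom} therefore give
\[
\Omega(\tau)^{3/4}|z(\tau)|\lesssim\nu|z(\tau_0)|+|z'(\tau_0)|
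+\int_{\tau_0}^\tau|\hat F^1|+|\hat a_0|+|\hat a_1|+\nu^{-1}|\widehat{\dv a_2}|+|\hat a_3|\,\D s .
\]
Now $\Omega\gtrsim|\eta|+\tau^{-1}$. The operator $\Lambda^{-1/2}\dv$ is bounded on $L^2(\HH)$, by \eqref{eq:Lambda} and duality. Finally, $\|\hat h(\cdot,\eta)\|_{L^2}\lesssim\|h\|_{2,1}$ for any $h$. Taking $L^2$ norms in the spectral variable proves \eqref{eq:lowgoal}.
\end{proof}

\section{Global stability in the case \textbf{SL}}\label{sec:SL}

\begin{thm}\label{thm:main}
Let $d\ge3$ and $\M(\D\ell,\D\ell)=1$. Assume \eqref{eq:BG} and $\lambda_0>0$. Let $\varphi$ be a free wave whose data at $t=2$ are smooth and supported in the unit ball. There are $\epsilon_0>0$ and $C$ with the following property. If $U_0,U_1$ are smooth, supported in the unit ball, and
\[
\epsilon:=\|U_0\|_{H^{d+3}}+\|U_1\|_{H^{d+2}}\le\epsilon_0,
\]
then there is a unique smooth wave map $\Exp(\ell+\varphi+u,v)$ on $\{t\ge2\}$ such that $U=(u,v)$ has data $(U,\p_tU)|_{t=2}=(U_0,U_1)$. The perturbation vanishes outside $\cC$, and on $\cC$ it satisfies
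\begin{equation}\label{eq:decay}
|U|\le C\epsilon\,\tau^{-\frac{d-1}2},\qquad |\p_{t,x}U|\le C\epsilon\,\tau^{-\frac{d-2}2+C\epsilon},
\end{equation}
where $\tau=\sqrt{t^2-|x|^2+\ell^2}\ge\sqrt t$.
\end{thm}

If $M$ is closed and negatively curved, the constants are uniform over all geodesics. The rate for $U$ is that of a Klein-Gordon field in $d-1$ space dimensions. When $\J$ has an isolated eigenvalue, it cannot be improved even for the linearized equation \eqref{eq:lin}.

Put $N:=d+2$, so that $\lfloor N/2\rfloor+s_0+1=N$. We use the following norms on $\Sigma_\tau$:
\begin{align*}
\fE&:=\|Z^{\le N}\Psi\|_{2,2}+\|Z^{\le N}W\|_{2,\infty}+\tau^{-1/4}\|Z^{\le N}W\|_{2,2},
&\fX&:=\|\chi L^{\le N}V\|_{2,2},\\
\fF&:=\|Z^{\le N}F\|_{2,2}+\|Z^{\le N}(F^1,a)\|_{2,1},
&\fA&:=\|\Psi\|_{\infty,2}+\|W\|_{\infty,\infty}.
\end{align*}
The top order energy $\fE$ will be allowed to grow slowly, while $\fA$ must stay of size $\epsilon$. Lemma \ref{lem:sob} and the embedding $H^1(\R)\subset L^\infty(\R)$ give
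\begin{equation}\label{eq:sobcons}
\fA+\fX+\|Z^{\le\lfloor N/2\rfloor}\Psi\|_{\infty,\infty}+\|\nabla W\|_{\infty,\infty}+\tau^{-1/4}\|L^{\le2}W\|_{\infty,2}\lesssim\fE,
\qquad \|\chi V\|_{\infty,2}\lesssim\fX .
\end{equation}
For the component $\tau^{-1}\nabla W$ of $\Psi$, first bound $\nabla$ by the boosts and then apply the Sobolev inequality.

Since $U=0$ is a solution, the local theory gives for small $\epsilon$ a smooth solution on $2\le t\le\tau_0^2+1$. Its derivatives of order at most $N+1$ are $O(\epsilon)$ in $L^2_x$. By \eqref{eq:cone}, this slab contains $\cC\cap\{\tau\le\tau_0\}$. The energy identity gives the same bound on the compact spacelike hypersurface $\cC\cap\Sigma_{\tau_0}$. Hence
\begin{equation}\label{eq:data}
\fE(\tau_0)+\|Z^{\le N}(W,\p W)(\tau_0)\|_{2,2}+\|Z^{\le N}(W,\p W)(\tau_0)\|_{2,1}\lesssim\epsilon .
\end{equation}
From there on we evolve in $\tau$. The system is semilinear, so the solution remains smooth and supported in $\cC$ as long as $|U|\le r_0/2$ and $\p U$ is bounded.

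In the next three propositions we consider a smooth solution on $[\tau_0,\tau_*]$ that obeys the bootstrap assumptions
\begin{equation}\label{eq:boot}
\fA(\tau)\le\delta,\qquad \fE(\tau)\le\tau,
\end{equation}
with $\delta\le r_0/2$. By \eqref{eq:sobcons} they imply $|U|\le r_0/2$ and $|\psi|+|\nabla U|\lesssim1$. All constants are independent of $\delta$, $\epsilon$ and $\tau_*$.

\subsection{Higher order energies}

\begin{prop}[Nonlinear estimates]\label{prop:nonlinear}
With $\alpha:=2^{-N}$,
\[
\fF\lesssim\big(\tau^{-\beta}\fA+\tau^{-3/2}\big)\fE+\tau^{-1}\fX^\alpha\fE^{1-\alpha}.
\]
\end{prop}

\begin{proof}
We estimate the terms in \eqref{eq:schematic}. Let $|I|\le N$.

\emph{Quadratic terms.} By the chain rule and $|Z^JU|\le|Z^JW|$, the quantity $|Z^I(\cc\,W\Psi)|$ is bounded by a sum of products
\begin{equation}\label{eq:prod}
|Z^{I_0}\Psi|\,|Z^{I_1}W|\cdots|Z^{I_r}W|,\qquad r\ge1,\quad j:=\sum_i|I_i|\le N .
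\end{equation}
If $j=0$, the norm $\|\cdot\|_{2,2}$ of this product is at most $\fA^r\fE$. If $j\ge1$, put the first factor in $L^{2j/|I_0|}_\omega L^2_y$ and the others in $L^{2j/|I_i|}_\omega L^\infty_y$. H\"older's inequality and Lemma \ref{lem:GN} again give the bound $C\fA^r\fE\le C\fA\fE$. The same argument, with two factors in $L^2_y$, applies to $\cc\,\Psi\Psi$. Thus
\[
\|Z^{\le N}(\cc\,W\Psi)\|_{2,2}+\|Z^{\le N}(\cc\,\Psi\Psi)\|_{2,1}\lesssim\fA\fE .
\]

\emph{Cubic terms.} After differentiation these contain at least two factors $Z^J\Psi$, and one of them has $|J|\le N/2$. By \eqref{eq:sobcons} and \eqref{eq:boot}, that factor is pointwise $O(\fE)=O(\tau^\beta)$. The remaining factors form a product of the kind just estimated. The quadratic and cubic terms therefore contribute $O(\tau^{-\beta}\fA\fE)$.

\emph{The linear term.} Lemma \ref{lem:free} gives $|Z^JB|\lesssim\tau^{-3/2}+\tau^{-1}\chi$ in every dimension $d\ge3$. It remains to bound $\|\chi Z^IV\|_{2,2}$. Write $Z^IV=\p_y^jf$ with $f=L^JV$. Then $\|\p_y^if\|_{2,2}\le\fE$ for $i\le j+1$. Since $|\chi_y|\le\chi\le2$, integration by parts gives
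\[
\|\chi\p_y^{i+1}f\|_{2,2}^2\lesssim\|\chi\p_y^if\|_{2,2}\,\fE\qquad(0\le i<j).
\]
Iterating, and using $\|\chi f\|_{2,2}\le\fX\lesssim\fE$, we obtain $\|\chi Z^IV\|_{2,2}\lesssim\fX^\alpha\fE^{1-\alpha}$.
\end{proof}

\begin{prop}[Energy estimate]\label{prop:top}
There is a constant $C_1$ such that
\[
\fE(\tau)+\|\fX\|_{L^2(\tau_0,\tau)}\le C_1\epsilon\exp\Big(C_1\int_{\tau_0}^\tau s^{-\beta}\fA(s)\,\D s\Big).
\]
\end{prop}

\begin{proof}
Let $\fD(\tau):=\epsilon+\int_{\tau_0}^\tau\fF\,\D s$, which is nondecreasing. The fields $Z$ commute with the first component of \eqref{eq:W} and with \eqref{eq:Fdiv}. So Lemma \ref{lem:energy}, Lemma \ref{lem:low} applied to each $Z^Iw$, and \eqref{eq:data} give
\[
\fE(\tau)+\|\fX\|_{L^2(\tau_0,\tau)}\lesssim\fD(\tau).
\]
For $\tau_0\le\tau_1\le\tau$, H\"older's inequality then gives
\[
\int_{\tau_1}^\tau s^{-1}\fX^\alpha\fE^{1-\alpha}\,\D s\lesssim\tau_1^{-\alpha/2}\,\fD(\tau).
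\]
For $s\le\tau_1$ we use only $\fX\lesssim\fE$. By Proposition \ref{prop:nonlinear}, for every $\tau_1\ge\tau_0$ and every $\tau\in[\tau_0,\tau_*]$,
\[
\fD(\tau)\le\epsilon+C\int_{\tau_0}^\tau\big(s^{-\beta}\fA+s^{-3/2}+\mathbf 1_{s\le\tau_1}\big)\fD\,\D s+C\tau_1^{-\alpha/2}\fD(\tau).
\]
Fix $\tau_1$ so large that $C\tau_1^{-\alpha/2}\le\frac12$, absorb the last term, and apply Gr\"onwall's inequality.
\end{proof}

For $d\ge4$ we have $\beta>1$, so this already gives $\fA\lesssim\fE\lesssim\epsilon$. For $d=3$ we need the conservation laws.

\subsection{Sharp decay in three dimensions}

\begin{prop}\label{prop:sharp}
If $d=3$ and $C_1\delta\le\frac18$, then $\fA(\tau)\lesssim\epsilon$ on $[\tau_0,\tau_*]$.
\end{prop}

\begin{proof}
Here $\beta=1$, and Proposition \ref{prop:top} gives
\begin{equation}\label{eq:slow}
\fE(\tau)+\|\fX\|_{L^2(\tau_0,\tau)}\lesssim\epsilon\tau^{1/8}.
\end{equation}
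Fix $\omega\in\HH$. In this proof, unmarked integrals and $L^q$ norms are taken in $y$, and all estimates are uniform in $\omega$.

\emph{Step 1: the balance laws.} Let $\cT^i:=\Delta U^i+\Gamma^i_{jk}(\bphi)\nabla U^j\cdot\nabla U^k$ be the tension of $\bphi$ in the $\HH$ variables. By \eqref{eq:sobcons}, and because $|y|\le\tau$ on the support,
\begin{equation}\label{eq:T}
\|(U,\nabla U,\Delta U,\cT)\|_{L^2}\lesssim\tau^{-3/4}\fE,\qquad \|\cT\|_{L^1}\lesssim\tau^{-1/4}\fE .
\end{equation}
By \eqref{eq:R} and Lemma \ref{lem:free},
\begin{equation}\label{eq:Rpt}
|\cR|\lesssim\tau^{-1}\chi|v|,\qquad |g(\cR,\bphi_y)|+|g(\cR,\bphi_\tau)|\lesssim\tau^{-1}|\psi|^2 .
\end{equation}
With $\mathbf D$ the covariant derivative along $\bphi$, equation \eqref{eq:defR} reads
\[
\mathbf D_\tau\bphi_\tau-\mathbf D_y\bphi_y=-\frac2\tau\bphi_\tau+G,\qquad G:=\tau^{-2}\cT-\cR .
\]
Define the energy and momentum densities, with their constant and linear parts removed:
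\[
\ee:=\tfrac12\big(|\bphi_\tau|_g^2+|\bphi_y|_g^2-1\big)-u_y,\qquad \pp:=g(\bphi_\tau,\bphi_y)-u_\tau .
\]
Pair the equation with $\bphi_\tau$ and with $\bphi_y$, and use $\mathbf D_\tau\bphi_y=\mathbf D_y\bphi_\tau$. This gives
\begin{align}
\ee_\tau-\pp_y&=-\frac2\tau|\bphi_\tau|_g^2+g(G,\bphi_\tau),\label{eq:law1}\\
u_{\tau\tau}-u_{yy}+\pp_\tau-\ee_y&=-\frac2\tau(u_\tau+\pp)+g(G,\bphi_y).\label{eq:law2}
\end{align}
From \eqref{eq:metric} we have $|\ee|+|\pp|\lesssim|\psi|^2$, and more precisely
\begin{equation}\label{eq:eexp}
2\ee=|U_\tau|^2+|U_y|^2+K(y)v\cdot v+O(|U||\psi|^2),\qquad |\bphi_\tau|_g^2=|U_\tau|^2+O(|U||\psi|^2).
\end{equation}

\emph{Step 2: the $L^2$ bound.} Consider
\[
H(\tau):=\int\tau^2\ee+\tau\,U\cdot U_\tau+\tfrac12|U|^2 .
\]
Since $W_\tau=U+\tau U_\tau$, \eqref{eq:eexp} shows that
\begin{equation}\label{eq:Hcoer}
H=\frac12\int\big(|W_\tau|^2+|W_y|^2+KV\cdot V\big)+O(\tau^{-1}\fA^3).
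\end{equation}
To differentiate $H$ we use \eqref{eq:law1}, together with \eqref{eq:N} in the form
\[
U_{\tau\tau}+\frac2\tau U_\tau=U_{yy}+\tau^{-2}\Delta U-\mathbf KU-\cN .
\]
After an integration by parts we find
\[
H'=\tau\int\Big[2\ee-2|\bphi_\tau|_g^2+|U_\tau|^2-|U_y|^2-Kv\cdot v\Big]
-\tau\int U\cdot\cN+\frac1\tau\int U\cdot\Delta U+\tau^2\int g(G,\bphi_\tau).
\]
By \eqref{eq:eexp} the quadratic terms in the bracket cancel, and what is left is $O(|U||\psi|^2)$. The two formulas for $\cN$ and $\cN^1$ in \eqref{eq:N} give $|U\cdot\cN|\lesssim|U||\psi|^2+\tau^{-1}|v|^2$. The first two terms of $H'$ are thus $O(\tau^{-2}\fA^2)$. By \eqref{eq:T}, the third is $O(\tau^{-5/2}\fE^2)$. By \eqref{eq:T}, \eqref{eq:Rpt} and \eqref{eq:sobcons}, the last is bounded by a constant times
\[
\|\cT\|_{L^2}\|\psi\|_{L^2}+\tau^{-1}\|\chi V\|_{L^2}\|\Psi\|_{L^2}\lesssim\tau^{-7/4}\fE\fA+\tau^{-1}\fX\fA .
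\]
Using $\fA\lesssim\fE$ and \eqref{eq:slow}, we conclude that
\[
|H'|\lesssim\epsilon^2\tau^{-3/2}+\epsilon\tau^{-7/8}\fX .
\]
By Cauchy--Schwarz and \eqref{eq:slow}, the integral of the last term over $[T,2T]\cap[\tau_0,\tau_*]$ is $O(\epsilon^2T^{-1/4})$. Summing over dyadic $T$, and using $|H(\tau_0)|\lesssim\epsilon^2$, gives $|H|\lesssim\epsilon^2$.

The error in \eqref{eq:Hcoer} is $O(\tau^{-1}\fE^2)=O(\epsilon^2)$. Since $\lambda_0>0$, the index form controls the $H^1$ norm of $V$. Hence $\|(W_\tau,W_y,V)\|_{L^2}\lesssim\epsilon$. The remaining terms in $\Psi$ are $\tau^{-1}W=U$ and $\tau^{-1}\nabla W=\nabla U$, and \eqref{eq:T} controls them. Thus
\begin{equation}\label{eq:L2ray}
\|\Psi\|_{L^2}+\|V\|_{L^\infty}\lesssim\epsilon .
\end{equation}

\emph{Step 3: the bound for $w$.} Multiplied by $\tau$, the laws \eqref{eq:law1} and \eqref{eq:law2} become
\begin{align*}
(\tau\ee)_\tau-(\tau\pp)_y&=\ee-2|\bphi_\tau|_g^2+\tau g(G,\bphi_\tau),\\
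w_{\tau\tau}-w_{yy}+(\tau\pp)_\tau-(\tau\ee)_y&=-\pp+\tau g(G,\bphi_y).
\end{align*}
So the functions $f_\pm:=w_\tau\pm w_y+\tau(\pp\pm\ee)$ satisfy the transport equations
\[
(\p_\tau\mp\p_y)f_\pm=-\pp\pm\big(\ee-2|\bphi_\tau|_g^2\big)+\tau g(G,\bphi_y\pm\bphi_\tau).
\]
By \eqref{eq:Rpt} the right hand side is $O(|\psi|^2+\tau^{-1}|\cT|)$. Its $L^1$ norm is therefore at most a constant times
\[
\tau^{-2}\fA^2+\tau^{-5/4}\fE\lesssim\epsilon\tau^{-9/8}.
\]
This is integrable in $\tau$, so $\|f_\pm\|_{L^1}\lesssim\epsilon$. Finally $w_y=\frac12(f_+-f_-)-\tau\ee$, and $\|\tau\ee\|_{L^1}\lesssim\tau^{-1}\fA^2\lesssim\epsilon$. Since $w$ has compact support in $y$,
\[
\|w\|_{L^\infty}\le\|w_y\|_{L^1}\lesssim\epsilon .
\]
Together with \eqref{eq:L2ray}, this proves the proposition.
\end{proof}

\subsection{Closing the bootstrap}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\delta=\min\{r_0/2,\,1/(8C_1)\}$. For small $\epsilon$, \eqref{eq:boot} holds strictly at $\tau_0$, by \eqref{eq:data} and \eqref{eq:sobcons}. On any interval $[\tau_0,\tau_*]$ where it holds, Propositions \ref{prop:top} and \ref{prop:sharp} give $\fA\lesssim\epsilon$ and $\fE\lesssim\epsilon\tau^{1/8}$. This strictly improves \eqref{eq:boot} if $\epsilon_0$ is small. By continuity the solution exists for all $\tau\ge\tau_0$, hence for all $t\ge2$, and $\fA\lesssim\epsilon$. This gives the first estimate in \eqref{eq:decay}. A second application of Proposition \ref{prop:top} gives $\fE\lesssim\epsilon\tau^{C\epsilon}$.

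In the inertial coordinates $(X^0,X^i)=\tau\omega$ on $\ker\ell$ we have
\[
\p_{X^0}=\omega^0\p_\tau-\tau^{-1}\omega^iL_i,\qquad \p_{X^i}=(X^0)^{-1}(L_i-X^i\p_{X^0}).
\]
By \eqref{eq:cone}, $\omega^0\lesssim t/\tau\le\tau$ on $\cC$. The weight in Lemma \ref{lem:sob} is at least $(\omega^0)^{1/2}$, so
\[
|\p_{t,x}U|\lesssim\omega^0\big(|U_\tau|+|U_y|+|L^{\le1}U|\big)\lesssim(\omega^0)^{1/2}\tau^{-\beta}\fE\lesssim\tau^{\frac12-\beta}\fE .
\]
This is the second estimate in \eqref{eq:decay}. On $\cC\cap\{\tau\le\tau_0\}$ both estimates follow from the local theory.
\end{proof}

\begin{rmk}[The borderline case]\label{rmk:border}
Let $d=3$, $\ell=x^1$ and $\varphi=0$. For a flat target $\lambda_0=0$ and $U$ is a free wave, so the conclusion of Theorem \ref{thm:main} holds. Now take a complete metric on $\R^2$ that equals $(1-\frac23v^3)\D\theta^2+\D v^2$ on a strip about $v=0$. Again $K=0$ and $\lambda_0=0$, but
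\[
v_{tt}-\Delta_xv=v^2\,\M(\D\theta,\D\theta),\qquad \theta=x^1+u .
\]
If \eqref{eq:decay} held, the right hand side would be at least $v^2/2$ for small $\epsilon$. John \cite{Jo} proved that a global $C^2$ solution of $v_{tt}-\Delta_xv\ge Av^2$, $A>0$, in three space dimensions with compactly supported data vanishes for all large $t$. Backward uniqueness would then force $v\equiv0$. So the conclusion fails whenever the data of $v$ are nonzero, and $\lambda_0>0$ cannot be weakened to $\lambda_0\ge0$.
\end{rmk}

\section{Instability in the cases \textbf{SL} and \textbf{TL}}\label{sec:unstable}

In this section $d\ge1$, $\varphi=0$, and data are given at $t=0$. We write $U[t]=(U(t),\p_tU(t))$. If $\gamma$ is closed, with length $P$, a \emph{periodic eigenvalue} is an eigenvalue of $\J$ acting on $P$-periodic normal vector fields along $\gamma$. These eigenvalues form a sequence tending to $+\infty$.

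\begin{thm}\label{thm:unstable}
Assume \eqref{eq:BG} and one of the following conditions:
\begin{description}
\item[SL] $\ell=x^1$ and $\lambda_0<0$;
\item[TL] $\ell=t$, the geodesic $\gamma$ is closed, and some positive periodic eigenvalue has odd multiplicity.
\end{description}
Then there are $c_0>0$, data $(U_0,U_1)\in C_c^\infty$, and sequences $\epsilon_j\to0$ and $T_j>0$ with the following property. The wave map \eqref{eq:ansatz} with $U[0]=\epsilon_j(U_0,U_1)$ is smooth on $[0,T_j]\times\R^d$, and $\|v(T_j)\|_{L^\infty}\ge c_0$.
\end{thm}

The passage from linear to nonlinear instability follows a familiar scheme; see \cite{SS}. We carry it out in uniformly local spaces to obtain a pointwise conclusion.

\begin{lem}\label{lem:abstract}
The conclusion of Theorem \ref{thm:unstable} holds if there is $\mu>0$ for which the equation $\Box v=\sigma K(\ell)v$ has these two properties.
\begin{enumerate}
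\item For every $\mu'>\mu$, its propagator from time $s$ to time $t\ge s$ has norm $O(e^{\mu'(t-s)})$ on $H^1\times L^2$.
\item For every $\mu'<\mu$, it has a solution with $C_c^\infty$ data for which $e^{-\mu't}\|v[t]\|_{H^1\times L^2}$ is unbounded on $t\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\|f\|_{H^k_{\rm ul}}$ be the supremum of the $H^k$ norms of $f$ on unit balls, and let $\cY^k=H^{k+1}_{\rm ul}\times H^k_{\rm ul}$. By finite speed of propagation, the norm of a propagator on $\cY^k$ is at most $C\langle t-s\rangle^{d/2}$ times its norm on $H^{k+1}\times H^k$. In particular, the free wave propagator grows polynomially on $\cY^k$. Treating $\sigma Kv$ as a source gives
\begin{equation}\label{eq:smooth}
\|v[t]\|_{\cY^k}\lesssim\langle t-s\rangle^{d+1}\|v[s]\|_{\cY^k}+\int_s^t\langle t-t'\rangle^{d+1}\|v(t')\|_{H^k_{\rm ul}}\,\D t' .
\end{equation}
By (1), the propagator of \eqref{eq:lin} is $O(e^{5\mu(t-s)/4})$ on $\cY^0$. By \eqref{eq:smooth} and induction, the same holds on every $\cY^k$.

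Let $\tilde v$ be the solution given by (2) for $\mu'=7\mu/8$, and put $b=3\mu/4$. Define $m(T):=\max_{0\le t\le T}e^{-bt}\|\tilde v(t)\|_{L^\infty}$. Induction on $k$ in \eqref{eq:smooth} gives
\begin{equation}\label{eq:record}
\|\tilde v[t]\|_{\cY^k}\le C_k(1+m(T))e^{bt}\qquad(0\le t\le T).
\end{equation}
The support of $\tilde v(t)$ has diameter $O(\langle t\rangle)$, so \eqref{eq:record} and (2) force $m(T)\to\infty$. Choose $T_j\to\infty$ with $m(T_j)=e^{-bT_j}\|\tilde v(T_j)\|_{L^\infty}\ge1$. For a small constant $c_0$, put $\epsilon_j=2c_0/\|\tilde v(T_j)\|_{L^\infty}$. Then $\epsilon_j\to0$, and \eqref{eq:record} gives
\[
\epsilon_j\|\tilde v[t]\|_{\cY^d}\le C_*c_0e^{-b(T_j-t)}\qquad(0\le t\le T_j),
\]
with $C_*$ independent of $j$ and $c_0$.

Let $U$ be the nonlinear solution with the same data as $\epsilon_j(0,\tilde v)$. By Lemma \ref{lem:fermi}, the terms omitted in \eqref{eq:lin} are $O(\|U[t]\|_{\cY^d}^2)$ in $H^d_{\rm ul}$ while $\|U[t]\|_{\cY^d}$ is small. As long as $\|U[s]\|_{\cY^d}\le2C_*c_0e^{-b(T_j-s)}$ for $s\le t$, Duhamel's formula gives
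\[
\|U[t]-\epsilon_j(0,\tilde v)[t]\|_{\cY^d}\lesssim c_0^2\int_0^te^{5\mu(t-s)/4}e^{-2b(T_j-s)}\,\D s\lesssim c_0^2e^{-2b(T_j-t)},
\]
because $2b>5\mu/4$. For small $c_0$ this improves the assumed bound, so the solution exists up to time $T_j$. At that time $\|v\|_{L^\infty}\ge2c_0-Cc_0^2\ge c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unstable}]
\emph{Case} \textbf{SL}. The linear equation is $v_{tt}+\mathcal Lv=0$, where $\mathcal L=-\Delta_x+K(x^1)$ is self-adjoint on $L^2(\R^d)$, has form domain $H^1$, and satisfies $\inf\spec\mathcal L=\lambda_0$. Let $\mu=\sqrt{-\lambda_0}$. Property (1) follows from the spectral theorem. If $0<\mu''<\mu$, then by density some $f\in C_c^\infty$ has a nonzero spectral projection to $(-\infty,-(\mu'')^2]$. The solution with data $(f,0)$ satisfies $\|v(t)\|_{L^2}\gtrsim e^{\mu''t}$. This gives (2).

\emph{Case} \textbf{TL}. After a Fourier transform in $x$, the linear equation is the ordinary differential equation $\J\hat v=|\xi|^2\hat v$ in the variable $t$. For normal fields $Y$ solving $\J Y=\lambda Y$, let
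\[
\cM(\lambda):(Y(0),Y'(0))\longmapsto(Y(P),Y'(P)).
\]
This is an endomorphism of $\dot\gamma(0)^\perp\times\dot\gamma(0)^\perp$. It preserves the symplectic form $\varpi$ given by $Y_1\cdot Y_2'-Y_1'\cdot Y_2$.

We first show that $\cM(\lambda)$ has an eigenvalue greater than $1$ for some $\lambda>0$. This is a parity argument of the kind that goes back to Hill and Poincar\'e; see \cite{BT}. Let $\lambda_*>0$ be a periodic eigenvalue of odd multiplicity $r$. Then $E:=\ker(I-\cM(\lambda_*))$ has dimension $r$, and the range of $I-\cM(\lambda_*)$ is the $\varpi$-orthogonal of $E$. Let $Y_1,Y_2$ be the solutions with data $z_1,z_2\in E$. At $\lambda=\lambda_*$, the field $\tilde Y=\p_\lambda Y_1$ has zero data and solves $(\J-\lambda_*)\tilde Y=Y_1$. Therefore $(\tilde Y\cdot Y_2'-\tilde Y'\cdot Y_2)'=Y_1\cdot Y_2$, and
\[
\varpi\big(\cM'(\lambda_*)z_1,z_2\big)=\int_0^PY_1\cdot Y_2\,\D\theta .
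\]
This form is nondegenerate on $E$. So $\cM'(\lambda_*)$ maps $E$ isomorphically onto a complement of the range of $I-\cM(\lambda_*)$. It follows that $\det(I-\cM(\lambda))$ vanishes at $\lambda_*$ to order exactly $r$. Since $r$ is odd, the determinant is negative at some $\lambda>0$. For that $\lambda$ the monic polynomial $s\mapsto\det(sI-\cM(\lambda))$ has a root $s>1$.

Let $\rho(\lambda)$ be the spectral radius of $\cM(\lambda)$, a continuous function of $\lambda$. Put
\[
\mu:=\sup_{\lambda\ge0}P^{-1}\log\rho(\lambda)>0 .
\]
For large $|\xi|$, the quantity $|\hat v_t|^2+|\xi|^2|\hat v|^2$ grows at most at the exponential rate $O(|\xi|^{-1})$. This shows that $\mu<\infty$, and it gives (1) at high frequencies. For $\lambda$ in a compact subset of $[0,\infty)$ and $\mu'>\mu$, Cauchy's formula on the circle of radius $e^{\mu'P}$ gives $\|\cM(\lambda)^j\|\lesssim e^{\mu'Pj}$ uniformly. This completes the proof of (1).

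If $\mu''<\mu$, then $\|\cM(|\xi|^2)^j\|\ge e^{\mu''Pj}$ for all $j$ and all $\xi$ in a nonempty open set. Take any nonzero $h\in C_c^\infty(\R^d)$. Its Fourier transform is nonzero almost everywhere. Consider the solutions with data $h(x)z$, where $z$ runs over a basis of $\dot\gamma(0)^\perp\times\dot\gamma(0)^\perp$. By Plancherel's theorem, the sum of their norms at time $Pj$ is at least $ce^{\mu''Pj}$. So one of them is this large, up to a constant, for infinitely many $j$. This proves (2).
\end{proof}

For a great circle of the round sphere, every positive periodic eigenvalue has the even multiplicity $2(n-1)$. The last proposition shows that this is exceptional, and completes the proof of Theorem \ref{thm:roughTL}.

\begin{prop}\label{prop:generic}
Let $\gamma$ be a simple closed curve in $M$. Among the complete metrics for which $\gamma$ is a unit speed geodesic, those with a simple positive periodic eigenvalue form an open and dense set in the $C^\infty$ topology.
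\end{prop}

\begin{proof}
The periodic eigenvalues depend continuously on the metric, which gives openness. For density, let $A$ be a smooth field of symmetric bilinear forms on the normal bundle of $\gamma$. Add $sA(v,v)\,\D\theta^2$ to the metric, cut off to a tubular neighborhood of $\gamma$. The $1$-jet of the metric along $\gamma$ does not change, while $K$ becomes $K+sA$.

Suppose that a positive eigenvalue has two $L^2$-orthonormal eigenfields $Y_1,Y_2$. Take $A=Y_1\otimes Y_1-Y_2\otimes Y_2$. This is not identically zero, for otherwise $Y_1=\pm Y_2$ on an interval, and hence everywhere. Thus
\[
\int_0^PA(Y_1,Y_1)-A(Y_2,Y_2)\,\D\theta=\int_0^P|A|^2\,\D\theta>0 .
\]
The compression of $A$ to the eigenspace is therefore not a multiple of the identity. By first order perturbation theory, for all small $s\neq0$ the eigenvalue splits into positive eigenvalues of smaller multiplicity. Finitely many such steps, each as small as we please, produce a simple positive eigenvalue.
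\end{proof}

\end{document}
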